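\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\e{\epsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Deterministic sparse potentials]{A sharp spectral transition and localization for deterministic sparse potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta>1$ be a real number, and consider the discrete Schr\"odinger operator on the half-line whose potential equals $v\neq0$ at the sites $\lfloor\beta^n\rfloor$ and vanishes elsewhere. We prove that, for almost every boundary condition, the spectrum in $(-2,2)$ is singular continuous of exact local dimension
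$$
1-\frac{\log\left(1+v^2/(4-E^2)\right)}{\log\beta}
$$
where this number is positive, and pure point elsewhere. This was known after a random displacement of the sites. The proof rests on a growth theorem for non-stationary matrix products, valid whenever the gaps between the sites increase. We also prove localization in $(-2,2)$, again for almost every boundary condition, for every bounded potential with enough isolated bumps. The indicator function of the primes is an example.
\end{abstract}

\maketitle

\section{Introduction}

Sparse potentials were introduced by Pearson in 1978 \cite{Pe} as a source of singular continuous spectrum. His analysis was sharpened by Kiselev, Last and Simon \cite{KLS}. In these works the distances between the bumps of the potential grow faster than geometrically, so that a wave reaches successive bumps with almost independent phases. We are concerned here with bumps that lie closer together.

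The set-up is the following. Let $a(x)>0$ and $V(x)\in\RR$ ($x\ge1$) be such that $a$, $1/a$ and $V$ are bounded, and put $a(0)=1$. A \emph{solution} at energy $E$ is a sequence $(u(x))_{x\ge0}$ with
\begin{equation}\label{eq}
a(x)u(x+1)+a(x-1)u(x-1)+V(x)u(x)=Eu(x)\qquad(x\ge1).
\end{equation}
The left side, with the boundary condition $u(0)=tu(1)$ ($t\in\RR$), defines a self-adjoint operator $H_t$ on $\ell^2(\{1,2,\dots\})$. Let $\mu_t$ be the spectral measure of its cyclic vector $\delta_1$. The vector $U(x)=(u(x+1),a(x)u(x))^{\mathsf T}$ equals $T_xU(0)$, where
$$
T_x=T_x(E)=S_x\cdots S_1,\qquad
S_x=\frac1{a(x)}\begin{pmatrix}E-V(x)&-1\\ a(x)^2&0\end{pmatrix}.
$$
For $E=2\cos k$ with $0<k<\pi$, the \emph{Pr\"ufer radius and angle} of a non-zero real solution are given by
$$
R(x)e^{i\theta(x)}=u(x+1)-e^{-ik}a(x)u(x).
$$
A site $x$ is \emph{free} if $(a(x),V(x))=(1,0)$, and is a \emph{bump} otherwise. In the \emph{sparse model} the bumps are $x_1<x_2<\cdots$ and all carry the same value $(a,V)=(p,v)\ne(1,0)$. For this model we put
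\begin{equation}\label{Lambda}
\Lambda(E)=\frac12\log\left(1+\frac{v^2-v(1-p^2)E+(1-p^2)^2}{p^2(4-E^2)}\right)>0\qquad(|E|<2).
\end{equation}
This is the growth rate per bump that one would find if the phases were independent and uniformly distributed.

The critical case is $x_n\approx\beta^n$, in which the growth of $T_{x_n}$ competes with the length of the gaps. Zlato\v s \cite{Z} studied it for $p=1$. For $x_n=\beta^n$ with a large integer $\beta$, he obtained bounds which place the dimension of the spectral measure strictly between $0$ and $1$ on an interval of energies. After adding independent random shifts to the $x_n$, he found the exact dimension and a sharp transition to point spectrum, for almost every boundary condition. Marchetti, Wreszinski, Guidi and Angelo \cite{MWGA} considered the deterministic model with $v=0$, and derived the transition from the hypothesis that the Pr\"ufer angles at the bumps are uniformly distributed. That hypothesis was proved in \cite{CMW}, again for randomly shifted bumps. Absolutely continuous spectrum is excluded by a general theorem of Remling \cite{Re}, which does not separate the two singular types. To our knowledge, the exact dimension, the sharp transition and the uniform distribution have remained open for the deterministic model.

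The first two theorems settle these questions. They apply to $x_n=\lfloor\beta^n\rfloor$ for every real $\beta>1$ and every coupling. Unless a measure is named, a.e.\ refers to Lebesgue measure.

\medskip
\noindent{\bf Theorem A.} \ {\it Consider the sparse model.

{\rm (i)} If the gaps $x_{n+1}-x_n$ are eventually strictly increasing, then
$$
\log\|T_{x_n}(E)\|=n\Lambda(E)+O_E(n^{9/10})\qquad\text{for a.e. }E\in(-2,2).
$$

{\rm (ii)} If $\liminf x_{n+1}/x_n>1$, then for every fixed $U(0)\in\RR^2\setminus\{0\}$ and a.e.\ $E\in(-2,2)$ the angles $\theta(x_n-1)$ are uniformly distributed modulo $\pi$.}

\medskip
\noindent{\bf Theorem B.} \ {\it Consider the sparse model. Suppose that the gaps are eventually strictly increasing and that $x_n^{1/n}\to\beta\in[1,\infty)$. Let
$$
\Sigma=\{E\in(-2,2):\ 2\Lambda(E)<\log\beta\}.
$$
Then the following hold for a.e.\ $t$.

{\rm (i)} On $\Sigma$ the measure $\mu_t$ is purely singular continuous, and
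$$
\lim_{\delta\to0}\frac{\log\mu_t([E-\delta,E+\delta])}{\log\delta}=1-\frac{2\Lambda(E)}{\log\beta}\qquad\text{for $\mu_t$-a.e. }E\in\Sigma.
$$

{\rm (ii)} On $(-2,2)\setminus\Sigma$ it is pure point. If $N(x)$ is the number of bumps in $[1,x]$, the eigenfunctions satisfy
$$
|u(x)|+|u(x+1)|=\exp\bigl(-(\Lambda(E)+o(1))N(x)\bigr).
$$}

The support of $\mu_t$ contains $[-2,2]$, because there are arbitrarily long runs of free sites. So neither statement is empty on any interval to which it applies. The case $\beta=1$ includes the potential supported on the squares.

If only localization is wanted, the positions of the bumps need no structure. Call a bump $s$ \emph{$d$-isolated} if $s>d$ and all other sites within distance $d$ of $s$ are free. Its \emph{size} is $|a(s)-1|+|V(s)|$.

\medskip
\noindent{\bf Theorem C.} \ {\it Let $a$, $1/a$ and $V$ be bounded and let $0<\e<1$. Suppose that one of the following holds, where only bumps of size at least $\e$ are counted.

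{\rm (a)} For all large $x$, at least $(\log x)^{1+\e}$ bumps in $[1,x]$ are $x^\e$-isolated.

{\rm (b)} For all large $x$, at least $x(\log x)^{-1/\e}$ bumps in $[1,x]$ are $(\log x)^\e$-isolated.

\noindent Then for a.e.\ $t$ the spectrum of $H_t$ in $(-2,2)$ is pure point, and the eigenfunctions decay faster than every power of $x$.}
\medskip

Nothing but boundedness is assumed about the remaining bumps. Earlier deterministic results of this kind, due to Gordon \cite{G1} and to Kirsch, Molchanov and Pastur \cite{KMP}, use barriers that become individually impenetrable. An isolated bump of bounded size, in contrast, transmits a fixed fraction of the wave. Theorem C applies to the potential supported on the primes (Corollary~\ref{primes}), which was studied numerically in \cite{OP}.

The exceptional set of $t$ cannot be removed from the statements on point spectrum: for a dense $G_\delta$ set of $t$ there is no eigenvalue in $(-2,2)$ \cite{DMS,G2}. We do not determine the spectral type for any prescribed $t$.

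Our method comes from the work of Fan, Saussol and Schmeling \cite{FSS} on products $M(\beta^{n-1}x)\cdots M(x)$ of almost periodic matrices, for which no invariant measure is available. They cut the product into blocks and bound its growth from above by the Bohr mean of a block. An opposite inequality between means then forces equality almost everywhere. Their second step needs joint almost periods, which they construct for Pisot numbers under a distortion or positivity assumption. Our transfer matrices need not satisfy these assumptions. We keep the two steps, make the first one quantitative, and obtain the second from the behavior of \eqref{eq} at complex energies. The last device is a local version of Herman's subharmonicity argument \cite{H}.

Section~\ref{s2} contains the growth theorem for non-stationary products, under a condition on their means. In Section~\ref{s3} we verify this condition for transfer matrices and prove Theorem A. Theorem B is proved in Section~\ref{s42} and Theorem C in Section~\ref{s43}.

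\section{Growth of non-stationary products}\label{s2}

\subsection{The Bohr mean of a block}

The group $SU(1,1)$ consists of the matrices
$$
M=\begin{pmatrix}\bar\alpha&\bar\gamma\\ \gamma&\alpha\end{pmatrix},\qquad|\alpha|^2-|\gamma|^2=1.
$$
We write $\alpha=\alpha(M)$. Since $\|M\|=|\alpha|+|\gamma|$, we have
$$
1\le|\alpha(M)|\le\|M\|\le2|\alpha(M)|.
$$
Throughout, $z=e^{ik}$ and $D=D(k)=\diag(z,z^{-1})$.

\begin{lemma}\label{block}
Let $r\ge2$. There are polynomials $g_d(\varrho;\xi)$ $(d\ge1)$ in the variables $\varrho$ and $\xi=(\xi_2,\dots,\xi_r)$ with the following properties.

{\rm (a)} $g_d$ is homogeneous of degree $d$ in $\xi$ and has degree at most $2d$ in $\varrho$. If $-1\le\varrho\le1$ and all $|\xi_i|=1$, then $|g_d|\le r/d$.

{\rm (b)} For each $B\in SU(1,1)$ there are $\varrho\in[0,1)$ and $\chi\in\CC$ with $|\chi|=1$ such that the following holds. For all integers $\ell_i$ and all real $k$, the product $M=BD^{\ell_r}\cdots BD^{\ell_1}$ satisfies, with $\xi_i=z^{2\ell_i}$,
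\begin{align}
\log|\alpha(M)|&=r\log|\alpha(B)|+\re\sum_{d\ge1}\chi^dg_d(\varrho;\xi),\label{exact}\\
\log\|M\|&\le r\log|\alpha(B)|+2+\re\sum_{d\ge1}\Bigl(1-\frac1r\Bigr)^d\chi^dg_d(\varrho;\xi).\label{damped}
\end{align}
\end{lemma}

\begin{proof}
Let $N_\varrho=\left(\begin{smallmatrix}1&\varrho\\ \varrho&1\end{smallmatrix}\right)$, and let $P(\varrho;\xi)$ be the lower right entry of
$$
N_\varrho\diag(\xi_r,1)N_\varrho\cdots N_\varrho\diag(\xi_2,1)N_\varrho .
$$
Expanding the product gives
$$
P(\varrho;\xi)=\sum_{A\subset\{2,\dots,r\}}\varrho^{2c(A)}\prod_{i\in A}\xi_i,
$$
where $c(A)\le\#A$ is the number of maximal runs of consecutive integers in $A$. In particular $P(\varrho;0)=1$. Define $g_d$ by the formal expansion
$$
\log P(\varrho;\sigma\xi)=\sum_{d\ge1}g_d(\varrho;\xi)\sigma^d.
$$
The statements on degrees follow.

Let $-1<\varrho<1$. The matrix $N_\varrho$ multiplies the form $|y_2|^2-|y_1|^2$ on $\CC^2$ by $1-\varrho^2$, and $\diag(\xi_i,1)$ does not decrease it if $|\xi_i|\le1$. Applying this to the vector $(0,1)^{\mathsf T}$, we see that $P$ has no zero in the closed polydisc. Hence, for $|\xi_i|=1$,
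$$
P(\varrho;\sigma\xi)=\prod_{i=1}^{r-1}(1-w_i\sigma)\quad\text{with }|w_i|<1,\qquad g_d=-\frac1d\sum_iw_i^d .
$$
This proves (a), the values $\varrho=\pm1$ following by continuity.

Write $B=|\alpha(B)|\,\Delta_1N_\varrho\Delta_2$ with diagonal unitary matrices $\Delta_1,\Delta_2$ and $\varrho=|\gamma/\alpha|$. Up to a scalar of modulus one, $\Delta_2D^\ell\Delta_1$ equals $\diag(\chi z^{2\ell},1)$, where $|\chi|=1$ and $\chi$ depends only on $B$. Therefore
$$
|\alpha(M)|=|\alpha(B)|^r\,|P(\varrho;\chi\xi)|,
$$
which is \eqref{exact}. For $|w|\le1$ and $0<\sigma<1$ we have $|1-w|\le\frac2{1+\sigma}|1-\sigma w|$. With $\sigma=1-1/r$ this gives
$$
\log|P(\varrho;\chi\xi)|\le\log|P(\varrho;\sigma\chi\xi)|+1 .
$$
Since $\|M\|\le2|\alpha(M)|$, inequality \eqref{damped} follows.
\end{proof}

\begin{remark}
Fix $B$ and let all $\ell_i$ be positive. As a function of $k$, the series in \eqref{exact} has Bohr mean zero. So the Bohr mean of $\log\|M\|$ lies between $r\log|\alpha(B)|$ and $r\log|\alpha(B)|+\log2$, and the exponent defined by Bohr means in \cite{FSS} equals $\log|\alpha(B)|$. This value goes back to Herman \cite{H}; see also Avila and Bochi \cite{AB}.
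\end{remark}

\subsection{The growth theorem}

We now let $B$ depend on $k$.

\begin{theorem}\label{growth}
Let $J\subset(0,\pi)$ be a compact interval, let $B:J\to SU(1,1)$ be continuous, and let $\ell_1<\ell_2<\cdots$ be positive integers. Put
$$
M_n=BD^{\ell_n}\cdots BD^{\ell_1},\qquad h_n(k)=\log\|M_n(k)\|-n\log|\alpha(B(k))|.
$$
Suppose that for some constant $C$
\begin{equation}\label{meancond}
\int_Jh_n(k)\,dk\ge-Cn^{3/4}\qquad(n\ge1).
\end{equation}
Then $h_n(k)=O_k(n^{9/10})$ for a.e.\ $k\in J$.
\end{theorem}

\begin{proof}
We begin with the upper bound. Let $r=\lceil n^{1/4}\rceil+1$ and $q=\lfloor n/r\rfloor$. Cut $M_n$ into $q$ blocks of $r$ factors, followed by fewer than $r$ single factors. Set
$$
\Gamma_d(\varrho,k)=\sum_{j=0}^{q-1}g_d\bigl(\varrho;z^{2\ell_{jr+2}},\dots,z^{2\ell_{jr+r}}\bigr),\qquad
\Gamma_d^*(k)=\max_{-1\le\varrho\le1}|\Gamma_d(\varrho,k)|.
$$
At a given $k$, the numbers $\varrho$ and $\chi$ of Lemma~\ref{block} are the same for all blocks. Subadditivity and \eqref{damped} therefore give
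\begin{equation}\label{sub}
h_n(k)\le r+2q+\sum_{d\ge1}e^{-d/r}\,\Gamma_d^*(k).
\end{equation}

Fix $\varrho$ and $d$. By homogeneity, the $j$-th term of $\Gamma_d$ is a linear combination of the functions $e^{2imk}$ with $d\ell_{jr+2}\le m\le d\ell_{jr+r}$. These ranges are disjoint for different $j$, because the $\ell_i$ increase. The terms are thus orthogonal on $(0,\pi)$, and
$$
\int_0^\pi|\Gamma_d(\varrho,k)|^2\,dk\le\pi q\,(r/d)^2 .
$$
Next, $\phi\mapsto\Gamma_d(\cos\phi,k)$ is a trigonometric polynomial of degree at most $2d$. By the Cauchy--Schwarz inequality for its coefficients,
$$
\Gamma_d^*(k)^2\le\frac{4d+1}{2\pi}\int_0^{2\pi}|\Gamma_d(\cos\phi,k)|^2\,d\phi .
$$
The last two estimates yield $\int_0^\pi\Gamma_d^*\,dk\le\pi r\sqrt{5q/d}$. Since $\sum_de^{-d/r}d^{-1/2}\le\sqrt{\pi r}$, inequality \eqref{sub} gives
$$
\int_J\max(h_n,0)\,dk=O\bigl(r+n/r+r\sqrt n\bigr)=O(n^{3/4}).
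$$

Together with \eqref{meancond}, this shows that $\int_J|h_n|\,dk=O(n^{3/4})$. For $n=j^{10}$, the set where $|h_n|>n^{9/10}$ therefore has measure $O(j^{-3/2})$. By the Borel--Cantelli lemma, the conclusion holds a.e.\ along the tenth powers. It extends to all $n$, because $|h_{n+1}-h_n|\le2\log\|B\|$ and consecutive tenth powers near $n$ differ by $O(n^{9/10})$.
\end{proof}

\subsection{The contracted direction}

As in \cite{FSS}, we pass from norms to vectors by Ruelle's deterministic form of the Oseledec theorem. We need only the following case.

\begin{theorem}[Ruelle \cite{Ru}]\label{ruelle}
Let $(A_n)$ be a bounded sequence in $SL(2,\RR)$ such that $\frac1n\log\|A_n\cdots A_1\|\to\Lambda>0$. Then there is a line $F\subset\RR^2$ such that $\frac1n\log\|A_n\cdots A_1U\|$ tends to $-\Lambda$ for $U\in F\setminus\{0\}$ and to $\Lambda$ for $U\notin F$.
\end{theorem}

\section{When the factors are transfer matrices}\label{s3}

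In this section $J$ is a compact subinterval of $(0,\pi)$ and $E=2\cos k=z+z^{-1}$. We fix a vector $U(0)\in\RR^2\setminus\{0\}$ which does not depend on $k$.

\subsection{Pr\"ufer coordinates}

Let
$$
Q=\begin{pmatrix}1&-z^{-1}\\1&-z\end{pmatrix}.
$$
For $k\in J$ we have $QU(x)=R(x)(e^{i\theta(x)},e^{-i\theta(x)})^{\mathsf T}$. The matrices $Q^{\pm1}$ are bounded on $J$, so $R(x)$ is comparable to $|u(x)|+|u(x+1)|$. The map $T\mapsto QTQ^{-1}$ sends $SL(2,\RR)$ to $SU(1,1)$, and sends the matrix of a free site to $D$. A free site therefore preserves $R$ and multiplies
\begin{equation}\label{zeta}
\zeta(x):=e^{2i\theta(x)}=\frac{U_1(x)-z^{-1}U_2(x)}{U_1(x)-zU_2(x)}
\end{equation}
by $z^2$. For a site with $(a,V)=(p,v)$, direct multiplication shows that $B=QS_xQ^{-1}$ satisfies
\begin{equation}\label{onebump}
|\alpha(B)|^2=1+\frac{|v-(1-p^2)z|^2}{p^2|z-z^{-1}|^2}=e^{2\Lambda(E)}.
\end{equation}

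The entries of $U(x)$ are polynomials in $E$ of degree at most $x$. Hence $R(x)$ is the modulus of a polynomial in $z$ of degree at most $2x+2$, and $\zeta(x)$ is a rational function of $z$ of degree at most $2x+2$.

\subsection{A mean value lemma}

The next lemma holds for arbitrary coefficients $a>0$ and $V$. It takes the place of the joint periods of \cite{FSS}.

\begin{lemma}\label{mean}
There is $\ell_J\ge1$, depending only on $J$, with the following property. Let $\ell_J\le\ell\le y\le y'$ be integers such that the sites $y-\ell+1,\dots,y$ are free. Put $M=QT_{y'}T_y^{-1}Q^{-1}$. Then on $J$
\begin{equation}\label{increment}
\log R(y')-\log R(y)=\log|\alpha(M)|+\log|1+w|,\qquad|w|<1,
\end{equation}
and for every interval $I\subset J$ and every integer $j\ge1$
\begin{equation}\label{meanest}
\left|\int_I\log|1+w|\,dk\right|\le\frac7\ell,\qquad\left|\int_I\zeta(y)^j\,dk\right|\le\frac4{j\ell}.
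\end{equation}
\end{lemma}

\begin{proof}
Let $(\gamma,\alpha)$ be the lower row of $M$ and let $\kappa=\gamma/\alpha$. Then \eqref{increment} holds with
$$
w=\kappa\,\zeta(y)=z^{2\ell}\,\kappa\,\zeta(y-\ell).
$$
Put $W=T_yT_{y'}^{-1}(z,1)^{\mathsf T}$. Since $Q(z,1)^{\mathsf T}=(z-z^{-1},0)^{\mathsf T}$, the vector $QW$ is a non-zero multiple of $(\alpha,-\gamma)^{\mathsf T}$. In terms of the slopes $m=U_1(y-\ell)/U_2(y-\ell)$ and $m'=W_1/W_2$, we thus have
\begin{equation}\label{slopes}
\zeta(y-\ell)=\frac{m-z^{-1}}{m-z},\qquad\kappa=-\frac{m'-z}{m'-z^{-1}} .
\end{equation}

We use these formulas on the rectangle $\re k\in J$, $0\le\im k\le1$. There
$$
\im E\le0,\qquad\im z\ge c,\qquad\im z^{-1}\le-c,\qquad|z^{-1}-\bar z|\le3\im k,
$$
with $c=c(J)>0$. The matrix $S_x$ acts on slopes by
$$
m\mapsto\frac{E-V(x)-1/m}{a(x)^2}.
$$
This map preserves the closed lower half-plane, and its inverse preserves the closed upper half-plane, both taken to contain $\infty$. The slope of $U(0)$ is real or infinite, and that of $(z,1)^{\mathsf T}$ is $z$. So $m$ lies in the closed lower half-plane and $m'$ in the closed upper one. It follows that the two meromorphic functions \eqref{slopes} have no pole in the rectangle, and that
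$$
|\zeta(y-\ell)|\le\frac{|m-\bar z|}{|m-z|}+\frac{3\im k}c\le1+\frac{3\im k}c .
$$
Comparing $z$ with the conjugate of $z^{-1}$ gives the same bound for $|\kappa|$.

Take $\ell_J=6/c$. Since $|z^{2\ell}|=e^{-2\ell\im k}$, both $w$ and $\zeta(y)$ are bounded on the rectangle by $e^{-\ell\im k}$. By Cauchy's theorem we may replace $I$ by the other three sides of the rectangle of height one above it. This gives
$$
\left|\int_Iw^j\,dk\right|\le\frac2{j\ell}+\pi e^{-j\ell}\le\frac4{j\ell},
$$
and likewise for $\zeta(y)^j$. On $J$ the function $w$ is continuous and $|w|<1$, so the power series of $\log(1+w)$ converges uniformly. Integrating it term by term and using $4\sum_jj^{-2}<7$ completes the proof.
\end{proof}

\subsection{Proof of Theorem A}

Let $\ell_n=x_n-x_{n-1}-1$, with $x_0=0$. Then
$$
QT_{x_n}Q^{-1}=BD^{\ell_n}\cdots BD^{\ell_1},
$$
with $B$ as in \eqref{onebump}. It is enough to argue on each $J$.

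(i) Choose $n_0$ such that the $\ell_n$ with $n>n_0$ increase strictly and are at least $\ell_J$. Let $M_n=BD^{\ell_{n_0+n}}\cdots BD^{\ell_{n_0+1}}$. Then $\|M_n\|\ge R(x_{n_0+n})/R(x_{n_0})$. Apply Lemma~\ref{mean} with $y=x_i-1$ and $y'=x_i$ for $n_0<i\le n_0+n$. As $\ell_{n_0+j}\ge j$, we get
$$
\int_J\bigl(\log\|M_n\|-n\Lambda\bigr)\,dk\ge-\sum_{j=1}^n\frac7j .
$$
Thus \eqref{meancond} holds and Theorem~\ref{growth} applies. The first $n_0$ factors and the conjugation by $Q$ change the logarithm of the norm by $O(1)$.

(ii) Put $\zeta_n=\zeta(x_n-1)$ and fix $j\ge1$. The function $\zeta_m$ has modulus one on $J$ and is rational in $z$ of degree at most $2x_m$. Unless it is constant, it takes each value at most $2x_m$ times. So the total variation of $\zeta_m^j$ on $J$ is at most $4\pi jx_m$. Integrating by parts and using \eqref{meanest}, we obtain for large $n$ and all $m<n$
$$
\left|\int_J\zeta_n^j\,\overline{\zeta_m^j}\,dk\right|\le\frac{4(1+4\pi jx_m)}{j\ell_n}\le Cb^{\,m-n},
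$$
where $1<b<\liminf x_{n+1}/x_n$. Hence
$$
\int_J\Bigl|\frac1N\sum_{n\le N}\zeta_n^j\Bigr|^2dk=O(1/N).
$$
These averages tend to zero a.e.\ along the squares, and then along all $N$ because $|\zeta_n|=1$. Weyl's criterion finishes the proof. \qed

\begin{remark}
The function $\log|1+\kappa\zeta|$ has mean zero on the circle $|\zeta|=1$. So (ii), applied to two independent solutions, gives a second proof of $\log\|T_{x_n}\|\sim n\Lambda$ when $\liminf x_{n+1}/x_n>1$. This argument gives nothing for sequences such as $x_n=n^2$.
\end{remark}

\section{Spectral measures}

\subsection{From solutions to measures}

We use three classical facts. The first is the spectral averaging formula $\int_\RR\mu_t(A)\,dt=|A|$ for Borel sets $A$, where $|A|$ is the Lebesgue measure \cite{SW}. It shows that a given Lebesgue null set is $\mu_t$-null for a.e.\ $t$.

For the second, fix $t$ and let $u_E$ be the solution with $u_E(1)=1$ and $u_E(0)=t$. The functions $E\mapsto u_E(x)$, $x\ge1$, are the orthonormal polynomials of $\mu_t$, and $u_E(x)$ has degree $x-1$. For any sequence of sites $y_n$, the sum $\sum_nn^{-2}u_E(y_n)^2$ is therefore integrable, whence
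\begin{equation}\label{schnol}
u_E(y_n)=O_E(n)\qquad\text{for $\mu_t$-a.e. }E.
\end{equation}

The third is the weak type inequality of Kolmogorov and Loomis \cite{L}. If $\nu$ is a signed measure of total variation at most one, then $\int(s-E-i0)^{-1}d\nu(s)$ exists for a.e.\ $E$. Its modulus exceeds $A$ on a set of measure at most $C/A$, where $C$ is an absolute constant.

The next lemma is a variant of the subordinacy estimates of Jitomirskaya and Last \cite{JL}. We include a proof because we want the local dimension as a limit.

\begin{lemma}\label{dim}
Fix $t$, $E$ and $0<\tau<1$. Suppose that
$$
|u_E(x)|+|u_E(x+1)|=x^{-\tau/2+o(1)},\qquad\|T_x(E)\|\le x^{\tau/2+o(1)}.
$$
Then $\mu_t([E-\delta,E+\delta])=\delta^{1-\tau+o(1)}$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Write $u=u_E$, and let $\|\cdot\|_L$ and $\langle\cdot,\cdot\rangle_L$ refer to $\ell^2(\{1,\dots,L\})$. Choose a real solution $\tilde u$ with $a(x)\bigl(u(x+1)\tilde u(x)-u(x)\tilde u(x+1)\bigr)=1$. Then
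$$
\|u\|_L^2=L^{1-\tau+o(1)},\qquad\|u\|_L\|\tilde u\|_L\le L^{1+o(1)}.
$$
Fix $0<\eta<1$. Variation of constants gives
$$
u_{E'}(x)=u(x)+(E'-E)\sum_{1\le y<x}\bigl(u(x)\tilde u(y)-\tilde u(x)u(y)\bigr)u_{E'}(y).
$$
If $|E'-E|\le L^{-1-\eta}$ and $L$ is large, we deduce that $\|u_{E'}-u\|_L\le\frac14\|u_{E'}\|_L$. Hence $\|u_{E'}-u\|_L\le\frac13\|u\|_L$ and $\langle u,u_{E'}\rangle_L\ge\frac23\|u\|_L^2$. By orthonormality, $\int\langle u,u_{E'}\rangle_L^2\,d\mu_t(E')=\|u\|_L^2$. Therefore
\begin{equation}\label{upper}
\mu_t\{E':|E'-E|\le L^{-1-\eta}\}\le\tfrac94\|u\|_L^{-2}=L^{-(1-\tau)+o(1)}.
\end{equation}

For the lower bound, expansion in the orthonormal polynomials shows that
$$
|P(E)|^2\le\|u\|_L^2\int|P|^2\,d\mu_t
$$
for every polynomial $P$ of degree less than $L$. For odd $m$, the function $\Phi_m(y)=\sin(m\arcsin y)/(my)$ is a polynomial of degree $m-1$. It satisfies $\Phi_m(0)=1$ and $|\Phi_m(y)|\le\min(1,|my|^{-1})$ on $[-1,1]$. Choose $A$ such that $|E'-E|\le A$ on the support of $\mu_t$, and fix an integer $s\ge1/\eta$. Taking $P(E')=\Phi_m((E'-E)/A)^s$ and $L=sm$, we find
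\begin{equation}\label{lower}
\mu_t\{E':|E'-E|\le m^{-1+\eta}\}\ge\|u\|_{sm}^{-2}-A^{2s}m^{-2}=m^{-(1-\tau)+o(1)}.
\end{equation}
Since $\eta$ is arbitrary, \eqref{upper} and \eqref{lower} prove the lemma.
\end{proof}

Let $\Theta_x(E)=\max_{y\le x}\|T_y(E)\|$. The following criterion relies on an a priori bound for the Green function at almost every energy, an idea used in \cite{G1,KMP}.

\begin{lemma}\label{loc}
Let $A\subset\RR$ be a Borel set such that $\log\Theta_x(E)/\log x\to\infty$ for a.e.\ $E\in A$. Then for a.e.\ $t$ the measure $\mu_t$ is pure point on $A$, and the eigenfunctions with eigenvalue in $A$ decay faster than every power of $x$.
\end{lemma}

\begin{proof}
Let $G(y,x)=\langle(H_0-E-i0)^{-1}\delta_x,\delta_y\rangle$. By the weak type inequality, the set of $E$ where $|G(y,x)|>x^3$ for some $y\le x$ has measure $O(x^{-2})$. So for a.e.\ $E$
\begin{equation}\label{apriori}
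|G(y,x)|\le C_E\,x^3\qquad(1\le y\le x).
\end{equation}
Let $u$ be the solution with $u(0)=0$ and $u(1)=1$. Put $\psi(0)=-1$ and $\psi(x)=G(1,x)$ for $x\ge1$. Then $\psi$ is a solution, and $G(y,x)=u(y)\psi(x)$ for $y\le x$. Both facts hold for non-real energies by the equation for the resolvent, and they pass to the boundary values.

The solutions $u$ and $\psi$ are independent, and $\psi(x)=O(x^3)$ by \eqref{apriori}. For a.e.\ $E\in A$, the hypothesis thus forces $\max_{y\le x}|u(y)|$ to grow faster than every power of $x$. By \eqref{apriori} again, $\psi$ decays faster than every power.

By spectral averaging, for a.e.\ $t$ such a solution $\psi$ exists at $\mu_t$-a.e.\ $E\in A$. By \eqref{schnol} we may also assume that $u_E(x)=O(x)$. The Wronskian of $u_E$ and $\psi$ is constant and tends to zero, so $u_E$ is a multiple of $\psi$. Thus $\mu_t$-a.e.\ $E\in A$ is an eigenvalue whose eigenfunction has the stated decay. The eigenvalues form a countable set and each of them is an atom of $\mu_t$, so the lemma follows.
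\end{proof}

\subsection{The spectral transition}\label{s42}

We prove Theorem B. Let $E$ be an energy at which the conclusion of Theorem A(i) holds. The matrices $T_{x_n}T_{x_{n-1}}^{-1}=Q^{-1}BD^{\ell_n}Q$ are bounded, so Theorem~\ref{ruelle} applies. There is a real solution, unique up to a factor, with $R(x_n)=e^{-n\Lambda+o(n)}$. All other non-zero real solutions have $R(x_n)=e^{n\Lambda+o(n)}$.

The equation $2\Lambda(E)=\log\beta$ has at most two roots in $(-2,2)$. For a.e.\ $t$, the measure $\mu_t$ gives no mass to these roots or to the exceptional set of Theorem A(i). Fix such a $t$. Apply \eqref{schnol} to the sequences $x_n$ and $x_n+1$. It shows that, for $\mu_t$-a.e.\ $E\in(-2,2)$, the solution $u_E$ is the decaying one. Since free sites preserve $R$,
\begin{equation}\label{rates}
|u_E(x)|+|u_E(x+1)|=e^{-(\Lambda+o(1))N(x)},\qquad\|T_x\|=e^{(\Lambda+o(1))N(x)}.
\end{equation}

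If $2\Lambda(E)>\log\beta$, then
$$
\sum_{x\ge x_1}u_E(x)^2\le\sum_nx_{n+1}e^{-2n\Lambda+o(n)}<\infty .
$$
So $\mu_t$-a.e.\ such $E$ is an eigenvalue. Every eigenvalue is an atom, and hence satisfies \eqref{rates}. This proves (ii).

If $2\Lambda(E)<\log\beta$, then $\beta>1$ and $N(x)\sim\log x/\log\beta$. By \eqref{rates}, Lemma~\ref{dim} applies with $\tau=2\Lambda(E)/\log\beta\in(0,1)$, and gives the local dimension $1-\tau$. The local dimension of $\mu_t$ is $0$ at an atom, and is $1$ almost everywhere with respect to its absolutely continuous part. Hence $\mu_t$ is purely singular continuous on $\Sigma$. This proves (i). \qed

\subsection{Localization by isolated bumps}\label{s43}

We prove Theorem C. Fix $J$ and $U(0)$ as in Section~\ref{s3}. By Lemma~\ref{loc}, it suffices to show that $\log\Theta_x/\log x\to\infty$ for a.e.\ $k\in J$. We shall find a sequence of scales, each of which produces growth on a fixed proportion of the energies, almost independently of the earlier scales.

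Let $K=3/\e^2$. Put $y_j=\exp(K^j)$ in case (a) and $y_j=\exp(\exp(K^j))$ in case (b). In both cases put
$$
d_j=\exp(\e K^j),\qquad\rho_j=\exp(K^j/\e),\qquad\text{so that }d_j=\rho_{j-1}^3 .
$$
Let $n_j$ be the number of $d_j$-isolated bumps of size at least $\e$ in $[1,y_j]$. All indices $j$ below are large. By hypothesis, $y_j/n_j\le\rho_j$. Let $\mathcal P_j$ be the partition of $J$, obtained by repeated halving, into intervals whose length lies in $(\rho_j^{-2}/2,\rho_j^{-2}]$.

\emph{Step 1: growth at one scale.} Write $n=n_j$ and $\ell=\lfloor d_j\rfloor$, and let $s_1<\dots<s_n$ be the bumps just counted. Each of the sites
$$
s_1-1<s_1+\ell\le s_2-1<s_2+\ell\le\dots\le s_n-1<s_n+\ell
$$
is the last of $\ell$ consecutive free sites. Apply Lemma~\ref{mean} to the $2n-1$ consecutive pairs in this list. By \eqref{onebump}, there is $\lambda>0$, independent of $j$, such that $\log|\alpha(M)|\ge\lambda$ on $J$ for each pair $(s_i-1,s_i+\ell)$. For the other pairs we only use $|\alpha(M)|\ge1$. We obtain
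$$
f_j:=\log R(s_n+\ell)-\log R(s_1-1)\ \ge\ Z:=n\lambda+\sum_{i=1}^{2n-1}\log|1+w_i| .
$$
Let $I\in\mathcal P_{j-1}$. Then $\ell|I|\ge\rho_{j-1}/4$, which is large. By \eqref{meanest}, the average of $Z$ over $I$ is at least $\frac34n\lambda$. Moreover $Z\le n(\lambda+2)$ everywhere. With $c=\lambda/(4\lambda+8)$, it follows that
\begin{equation}\label{proportion}
|\{k\in I:f_j(k)\ge n_j\lambda/2\}|\ge c|I|\qquad(I\in\mathcal P_{j-1}).
\end{equation}

\emph{Step 2: $f_j$ is almost a step function.} Let $\mathbb E_j$ denote averaging over the intervals of $\mathcal P_j$, and let $h$ be their length. For $w\in\CC$ put $\varphi_w(k)=\log|e^{ik}-w|$. We claim that
$$
\|\varphi_w-\mathbb E_j\varphi_w\|_{L^1(J)}\le Ch\log(1/h),
$$
uniformly in $w$. For $|w|=1$, integrate $|\varphi_w|$ over the boundedly many intervals within distance $h$ of the singularity, and use $|\varphi_w'(k)|\le|e^{ik}-w|^{-1}$ on the others. For $|w|<1$, the function $\varphi_w$ is a Poisson average of functions $\varphi_{w'}$ with $|w'|=1$. For $|w|>1$, it differs from $\varphi_{1/\bar w}$ by a constant. This proves the claim.

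Up to a constant, $f_j$ is a sum of $O(y_j)$ functions $\pm\varphi_w$. By Markov's inequality and $y_j/n_j\le\rho_j$, the set
$$
F_j=\{k\in J:|f_j-\mathbb E_jf_j|>n_j\lambda/8\}
$$
satisfies $|F_j|\le C\rho_j^{-1}\log\rho_j$.

\emph{Step 3: long runs of failures are rare.} Let $\Omega_j=\{k\in J:\mathbb E_jf_j\ge3n_j\lambda/8\}$. This is a union of intervals of $\mathcal P_j$, and $\{f_j\ge n_j\lambda/2\}\subset\Omega_j\cup F_j$. By \eqref{proportion}, every union $A$ of intervals of $\mathcal P_{j-1}$ satisfies
$$
|A\setminus\Omega_j|\le(1-c)|A|+|F_j| .
$$
Iterating this $m_j=\lceil2c^{-1}\log j\rceil$ times gives
$$
\Bigl|J\setminus\bigcup_{j-m_j<i\le j}\Omega_i\Bigr|\le\pi j^{-2}+\sum_{i>j-m_j}|F_i| .
$$
The right side is summable in $j$, and so is $|F_j|$. Hence, for a.e.\ $k\in J$ and all large $j$, there is $i\in(j-m_j,j]$ with $k\in\Omega_i\setminus F_i$. For this $i$ we have $f_i(k)\ge n_i\lambda/4$.

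\emph{Step 4: conclusion.} Since $\det T_y=1$, we have $C^{-1}\|T_y\|^{-1}\le R(y)\le C\|T_y\|$. So for $2y_j\le x<2y_{j+1}$, with $k$ and $i$ as in Step 3,
$$
\log\Theta_x\ge n_i\lambda/8-C,\qquad i=j-O(\log j).
$$
It remains to check that $n_i/\log y_{j+1}\to\infty$. In case (a), we have $n_i\ge K^{(1+\e)i}$, while $\log y_{j+1}=K^{j+1}$. In case (b), we have $\log n_i\ge\exp(K^i)-K^i/\e$, while $\log\log y_{j+1}=K^{j+1}\le K^{2i}$. The ratio tends to infinity in both cases, and Theorem C is proved. \qed

\begin{remark}
In condition (a), $(\log x)^{1+\e}$ cannot be replaced by any fixed multiple of $\log x$. Indeed, take $x_n=\lfloor\beta^n\rfloor$ with $\beta$ close to $1$, $p=1$, $0<v^2<4(\beta-1)$ and $\e=\min(|v|,1/2)$. About $(1-\e)\log x/\log\beta$ bumps in $[1,x]$ are $x^\e$-isolated, yet Theorem B gives singular continuous spectrum near $E=0$.
\end{remark}

\begin{corollary}\label{primes}
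Let $a=1$, and let $V$ equal $v\ne0$ on the primes and $0$ elsewhere. For a.e.\ $t$ the whole spectrum of $H_t$ is pure point, and all eigenfunctions decay faster than every power of $x$.
\end{corollary}

\begin{proof}
By the upper bound sieve \cite{HR}, the number of primes $q\le x$ for which $q+h$ is also prime is at most $C(h/\phi(h))\,x(\log x)^{-2}$, uniformly in $h\ge1$. Here $\phi$ is Euler's function, and $h/\phi(h)=O(h^{1/2})$. Summing over $h\le(\log x)^{1/2}$, we see that all but $O(x(\log x)^{-5/4})$ primes up to $x$ are $(\log x)^{1/2}$-isolated. By the prime number theorem, condition (b) holds with $\e=\min(|v|,1/2)$. The preceding proof gives $\log\Theta_x/\log x\to\infty$ for a.e.\ $E\in(-2,2)$.

For $|E|>2$, a run of $g$ free sites has a transfer matrix of norm at least $e^{c_Eg}$, with $c_E>0$. Hence $\Theta_x^2\ge e^{c_Eg(x)}$, where $g(x)$ is the length of the longest run of non-primes in $[1,x]$. By Westzynthius' theorem, $g(x)/\log x\to\infty$; see \cite{FGKMT} for a stronger bound. So Lemma~\ref{loc} applies with $A=\RR$.
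\end{proof}

\begin{example}
Let $a=1$, and let $V$ be the indicator function of the powers of $2$. For a.e.\ $t$, the spectrum is singular continuous in $|E|<\sqrt3$, with local dimension
$$
1-\log_2\frac{5-E^2}{4-E^2},
$$
and it is dense pure point in $\sqrt3<|E|<2$.
\end{example}

\begin{example}
Let $V=0$, and let $a$ equal $p\ne1$ at the sites $\lfloor\beta^n\rfloor$ and $1$ elsewhere. This is a model of the type considered in \cite{MWGA}. The singular continuous region $\Sigma$ is given by
$$
E^2<4-\frac{(p-p^{-1})^2}{\beta-1}.
$$
It is empty if and only if $(p-p^{-1})^2\ge4(\beta-1)$.
\end{example}

\begin{example}
Let $a=1$, and let $V$ equal $v\ne0$ on the squares and $0$ elsewhere. For a.e.\ $t$, the spectrum in $(-2,2)$ is dense pure point, and the eigenfunctions satisfy
$$
\lim_{x\to\infty}\frac{\log\bigl(|u(x)|+|u(x+1)|\bigr)}{\sqrt x}=-\frac12\log\left(1+\frac{v^2}{4-E^2}\right).
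$$
\end{example}

\end{document}
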